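\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Standard descriptions for Chevalley groups]{On the standard description of linear representations of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of I.~Rapinchuk concerns linear representations $\rho$ of the elementary subgroup $G(R)^+$ of a universal Chevalley group of rank $\geq 2$ over a commutative ring. It asserts, under any one of three hypotheses, that on a subgroup of finite index $\rho$ is given by a homomorphism from $R$ to a finite-dimensional algebra, followed by a morphism of algebraic groups. We give a short, self-contained proof. The graph of $\rho$ is covered by finitely many translates of a copy of the big cell, and a dimension count then produces the morphism and the subgroup at the same time. The argument also removes two assumptions: $R$ need not be noetherian in positive characteristic, and $3$ need not be invertible in type $G_2$.
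\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{S:I}

Borel and Tits \cite{BT} proved that an abstract homomorphism between groups of rational points of simple algebraic groups over infinite fields is, under suitable isotropy and density assumptions, essentially a field embedding followed by a morphism of algebraic groups. They observed that this fails for nonreductive targets, and conjectured that it becomes true again if the field embedding is replaced by a homomorphism into a finite-dimensional commutative algebra (\cite{BT}, 8.18 and 8.19). A factorization of this kind is called a {\it standard description}. Lifschitz and A.~Rapinchuk \cite{LR} obtained one for Chevalley groups over fields of characteristic zero when the target has commutative unipotent radical.

Over rings, one must allow passage to a subgroup of finite index. The model is the theorem of Bass, Milnor, and Serre \cite{BMS} on representations of $SL_n(\Z)$, $n \geq 3$, which Steinberg \cite{St} later deduced from the commutator relations. Shenfeld \cite{Sh} treated the completely reducible representations of $SL_n(\Z[x_1, \dots, x_k])$. The results of \cite{LR} and \cite{Sh} were then unified and extended by I.~Rapinchuk \cite{R}. Our aim is to give a simpler proof of his theorem.

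Let $\Phi$ be a reduced irreducible root system of rank $\geq 2$, and $G$ the universal Chevalley-Demazure group scheme of type $\Phi$. For a commutative ring $R$, we write $G(R)^+$ for the subgroup of $G(R)$ generated by the root elements $e_{\alpha}(r)$, where $\alpha \in \Phi$ and $r \in R$. Let $K$ be an algebraically closed field. If $B$ is a finite-dimensional commutative $K$-algebra, then restriction of scalars makes $G(B)$ an algebraic group over $K$. We allow $B = 0$, which accounts for representations with finite image.

\begin{main}
Let $R$ be a commutative ring, with $2 \in R^{\times}$ if $\Phi$ has roots of two lengths. Let $\rho \colon G(R)^+ \to GL_n(K)$ be a representation, $H$ the Zariski closure of its image, and $U$ the unipotent radical of $H^{\circ}$. Suppose that one of the following holds:
\begin{enumerate}
\item[(1)] $H^{\circ}$ is reductive;
\item[(2)] ${\rm char}\, K = 0$ and $R$ is semilocal;
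\item[(3)] ${\rm char}\, K = 0$ and $U$ is commutative.
\end{enumerate}
Then one can find a finite-dimensional commutative $K$-algebra $B$, a ring homomorphism $f \colon R \to B$ with Zariski-dense image, a morphism of algebraic groups $\sigma \colon G(B) \to H$, and a subgroup $\Gamma \subset G(R)^+$ of finite index, such that
$$
\rho(g) = \sigma(F(g)) \quad \text{for all } g \in \Gamma.
$$
Here $F \colon G(R)^+ \to G(B)^+$ is induced by $f$.
\end{main}

This is the Main Theorem of \cite{R} with two hypotheses deleted. There, $R$ is also required to be noetherian if ${\rm char}\, K > 0$, and $3$ to be invertible if $\Phi$ is of type $G_2$.

The proof in \cite{R} attaches to $\rho$ an algebraic ring $A$ and lifts $\rho$ to the Steinberg group of $A$. It obtains $\Gamma$ from a cohomological proof that $K_2$ of a finite ring is finite. It constructs $\sigma$ using Stein's theorem \cite{Ste} that $K_2$ is generated by symbols, together with the density of units in case (2) and a lifting through a central isogeny in cases (1) and (3). The later papers \cite{BR} and \cite{R2} build on the same scheme, and we know of no other proof.

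We keep the algebraic ring and replace the subsequent steps by a dimension count. The big cell of $G(A)$ has an obvious lift to the Zariski closure $L$ of the graph of $\rho$. In each of the three cases, {\it finitely many translates of this lift cover the graph}. So the lift is dense in $L^{\circ}$, which forces $L^{\circ}$ to be the graph of a morphism $\sigma$, and $\Gamma$ is simply the preimage of $L^{\circ}$. The construction of $A$ is also shorter, because we use all root subgroups at once and never have to identify those of different lengths.

In \S\ref{S:AR}, we prove the few facts on algebraic rings that we need; they essentially go back to Greenberg \cite{Gr} (see also \cite{R}, \S 2). In \S\ref{S:A}, we construct $A$. The idea of turning the closure of a root subgroup into a ring is due to Kassabov and Sapir \cite{KS}, and it was carried out for all types in \cite{R}. In \S\ref{S:C}, we prove a centrality statement, which is needed only in cases (1) and (3). It also follows from Stein's results \cite{Ste}; our direct proof uses Tavgen's rank reduction \cite{Tav}, in the way that Smolensky, Sury, and Vavilov \cite{SSV} use it for the Gauss decomposition. The covering is established in \S\ref{S:B} and the dimension count is made in \S\ref{S:R}. Taking the closure of a graph is a familiar device in rigidity theory, and the lift of the big cell occurs in (\cite{R}, Lemma 6.2), where it serves to check that a homomorphism already constructed is regular. What we add is the finite covering and its use to construct $\sigma$ and $\Gamma$.

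\vskip2mm

\noindent {\bf Notations and conventions.} Rings are commutative with identity. Algebraic groups are affine, possibly disconnected, and identified with their $K$-points; topological terms refer to the Zariski topology. We use their basic theory \cite{Bo} freely. The identity component and the center of $H$ are denoted by $H^{\circ}$ and $Z(H)$. Let $T \subset G$ be the standard torus, $\Pi$ a set of simple roots, and $\Phi^{\pm}$ the sets of positive and negative roots. Put
$$
w_{\alpha}(u) = e_{\alpha}(u) e_{-\alpha}(-u^{-1}) e_{\alpha}(u), \qquad h_{\alpha}(u) = w_{\alpha}(u) w_{\alpha}(-1).
$$
About $G$, which is a closed subgroup scheme of some $GL_d$ over $\Z$, we use only the following standard facts (\cite{Stb}, Chapter 3, and \cite{Bo1}, \S\S 3--4). Here $S$ is any ring.

\begin{enumerate}
\item[(G1)] Each $e_{\alpha} \colon (S,+) \to G(S)$ is an injective homomorphism. For $\beta \neq \pm\alpha$,
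$$
[e_{\alpha}(a), e_{\beta}(b)] = \prod e_{i\alpha + j\beta}(N_{ij} a^i b^j),
$$
where the product is over the roots $i\alpha + j\beta$ with $i, j \geq 1$, and the integers $N_{ij}$ do not depend on $S$, $a$, $b$. If $\alpha + \beta \in \Phi$, then $N_{11} = \pm(q+1)$, where $q$ is the largest integer with $\beta - q\alpha \in \Phi$.

\item[(G2)] We have $t e_{\beta}(a) t^{-1} = e_{\beta}(\beta(t)a)$ for $t \in T(S)$, and $\alpha(h_{\alpha}(u)) = u^2$. Also $w_{\alpha}(1) e_{\beta}(a) w_{\alpha}(1)^{-1} = e_{s_{\alpha}\beta}(\pm a)$, where $s_{\alpha}$ is the reflection in $\alpha$ and the sign depends only on $\alpha, \beta$. There is a homomorphism $SL_2(S) \to G(S)$ taking the upper and lower elementary matrices to $e_{\alpha}(a)$ and $e_{-\alpha}(a)$, and the diagonal matrices into $T(S)$.

\item[(G3)] With the factors of each product in any fixed order, the expression
\begin{equation}\label{E:cell}
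\prod_{\alpha \in \Phi^-} e_{\alpha}(a_{\alpha}) \prod_{\alpha \in \Pi} h_{\alpha}(u_{\alpha}) \prod_{\alpha \in \Phi^+} e_{\alpha}(a_{\alpha})
\end{equation}
defines an isomorphism of $\G_a^{\Phi} \times \G_m^{\Pi}$ onto a principal open subscheme $\Omega \subset G$, the {\it big cell}. The middle product parametrizes $T$.

\item[(G4)] If $k$ is a field, then $G(k) = \bigcup_w \dot{w}\, \Omega(k)$, where $\dot{w} \in G(k)^+$ runs over representatives of the Weyl group. (The Bruhat cell of $w$ lies in $\dot{w}\, \Omega(k)$.)
\end{enumerate}

\section{Algebraic rings}\label{S:AR}

\begin{defn}
An {\it algebraic ring} is a ring $A$ whose additive group is an algebraic group over $K$ and whose multiplication $A \times A \to A$ is a regular map.
\end{defn}

Multiplication by $a \in A$ is an endomorphism of the algebraic group $(A,+)$. Hence $A^{\circ}$ is an ideal, and if $I$ is a closed (resp., closed connected) ideal, then so is $aI$.

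\begin{lemma}\label{L:local}
An algebraic ring is a finite direct product of algebraic rings in which every element is nilpotent or invertible. In particular, the factors are local rings.
\end{lemma}
\begin{proof}
An idempotent $e \neq 0, 1$ splits $A$ into the product of the smaller algebraic rings $eA$ and $(1-e)A$. By noetherian induction, we may assume that $A$ has no such idempotent. Let $a \in A$. The chain of closed sets $aA \supset a^2 A \supset \cdots$ stabilizes, so $a^k = a^{2k} b$ for some $k \geq 1$ and $b \in A$. Then $e = a^k b$ is idempotent. If $e = 1$, then $a$ is invertible, and if $e = 0$, then $a^k = a^k e = 0$.
\end{proof}

\begin{prop}\label{P:local}
Let $A$ be an infinite algebraic ring in which every element is nilpotent or invertible.
\begin{enumerate}
\item[(i)] If ${\rm char}\, K = 0$, then $A$ is isomorphic, as an algebraic ring, to a finite-dimensional $K$-algebra.
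\item[(ii)] In any characteristic, either $A \simeq K$ as an algebraic ring, or $A$ has a closed connected ideal $I \neq 0$ with $I^2 = 0$ and $(I,+)$ unipotent.
\end{enumerate}
\end{prop}
\begin{proof}
Two distinct prime numbers cannot both be nilpotent in $A$, so all but at most one are invertible. Thus $(A,+)$ has $\ell$-torsion for at most one prime $\ell$. It therefore contains no nontrivial torus, and $A^{\circ}$ is unipotent.

(i) Here $A^{\circ}$ is a nonzero vector group. So positive integers are not nilpotent in $A$, and hence are invertible. Taking $k = [A : A^{\circ}]$, we get $A = kA \subset A^{\circ}$, so $A$ is a vector group. Its multiplication is regular and $\Z$-bilinear, hence $K$-bilinear, because $\Z$ is dense in $K$.

(ii) Let $I$ be a nonzero closed connected ideal of least dimension. If $a$ is nilpotent, then $aI \neq I$, so $aI = 0$. If $I \neq A$, then all elements of $I$ are nilpotent, and $I^2 = 0$. If $I = A$, then $A$ is connected and has no nonzero nilpotents, so it is a field. In that case, the determinant of the differential at $0$ of $x \mapsto ax$ is a regular function of $a$ whose only zero is $a = 0$. By Krull's principal ideal theorem, $\dim A = 1$ (cf. \cite{R}, Corollary 2.6). We may therefore identify $(A,+)$ with $\G_a$ in such a way that $1_A = 1$. Multiplication by $a \neq 0$ is an automorphism of $\G_a$, that is, a scalar, and evaluating at $1$ shows that this scalar is $a$. Thus $A \simeq K$.
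\end{proof}

\section{The algebraic ring of a representation}\label{S:A}

From now on, $R$, $\rho$, $H$, and $U$ are as in the Main Theorem, but (1)--(3) are not assumed unless stated. Set $m = 1$ if all roots have the same length, and $m = 2$ otherwise, so that $m \in R^{\times}$. The next lemma is a uniform variant of the computations in (\cite{R}, \S 3).

\begin{lemma}\label{L:word}
For each $\gamma \in \Phi$, there are roots $\alpha, \beta \neq \pm\gamma$ and a word $W_{\gamma}(x,y)$, which is a product of commutators, such that over every ring
\begin{equation}\label{E:word}
W_{\gamma}(e_{\alpha}(a), e_{\beta}(b)) = e_{\gamma}(m^2 ab).
\end{equation}
In particular, the group $G(R)^+$ is perfect.
\end{lemma}
\begin{proof}
Since $\Phi$ is irreducible of rank $\geq 2$, some root $\alpha \neq \gamma$ makes an acute angle with $\gamma$. In type $G_2$, we choose this angle to be $\pi/3$. Then $\beta = \gamma - \alpha$ is a root. Let $N = N_{11}$ be as in (G1). If $m = 1$, then $[e_{\alpha}(a), e_{\beta}(b)] = e_{\gamma}(Nab)$ with $N = \pm 1$, and we take $W_{\gamma} = [x,y]^N$.

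Let $m = 2$. Inspection of the systems $A_2$, $B_2$, $G_2$ shows that for our pair $\alpha, \beta$ we have $N \in \{\pm 1, \pm 2\}$, and that every root $i\alpha + j\beta$ with $i, j \geq 1$ has $i + j \leq 3$. So the factors on the right side of the commutator formula commute with each other, and all of them except $e_{\gamma}(Nab)$ have arguments of degree $3$ in $a, b$. These arguments change sign when $(a,b)$ is replaced by $(-a,-b)$. Hence
$$
[e_{\alpha}(a), e_{\beta}(b)] \, [e_{\alpha}(-a), e_{\beta}(-b)] = e_{\gamma}(2Nab),
$$
and we take $W_{\gamma} = ([x,y][x^{-1}, y^{-1}])^{2/N}$.
\end{proof}

\begin{prop}\label{P:ring}
There exist an algebraic ring $A$, a ring homomorphism $\varphi \colon R \to A$ with dense image, and morphisms of algebraic groups $\psi_{\alpha} \colon (A,+) \to H$, $\alpha \in \Phi$, such that $\psi_{\alpha}(\varphi(r)) = \rho(e_{\alpha}(r))$ for all $r \in R$, and $\bigcap_{\alpha} \ker \psi_{\alpha} = 0$.
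\end{prop}
\begin{proof}
Consider the homomorphism
$$
\varphi \colon (R,+) \to H^{\Phi}, \qquad r \mapsto (\rho(e_{\alpha}(r)))_{\alpha \in \Phi}.
$$
The closure $A$ of its image is a commutative algebraic group, which we write additively. Let the $\psi_{\alpha}$ be the coordinate projections. Define a regular map $\mu \colon A \times A \to H^{\Phi}$ by
$$
\mu(a,b)_{\gamma} = \rho(h_{\gamma}(1/m)) \; W_{\gamma}(\psi_{\alpha}(a), \psi_{\beta}(b)) \; \rho(h_{\gamma}(1/m))^{-1},
$$
where $\alpha, \beta$ are attached to $\gamma$ as in Lemma \ref{L:word}. By (\ref{E:word}) and (G2), we have $\mu(\varphi(r), \varphi(r')) = \varphi(rr')$, so $\mu(A \times A) \subset A$ by density. The axioms of a commutative ring with product $\mu$ and identity $\varphi(1)$ are equalities between regular maps. They hold on $\varphi(R)$, hence on $A$.
\end{proof}

\section{A central extension containing the graph}\label{S:C}

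Let $F_A \colon G(R)^+ \to G(A)$ be induced by $\varphi$. By the {\it graph} of $\rho$ we mean the subgroup
$$
\Lambda = \{ (F_A(g), \rho(g)) \mid g \in G(R)^+ \} \subset G(A) \times H.
$$
For $a \in A$, put $x_{\alpha}(a) = (e_{\alpha}(a), \psi_{\alpha}(a))$. Let $E \subset G(A) \times H$ be the abstract group generated by the subgroups $X_{\alpha} = x_{\alpha}(A)$, and let $\pi \colon E \to G(A)$ be the first projection. Since $\Lambda$ is generated by the elements $x_{\alpha}(\varphi(r))$, we have $\Lambda \subset E$.

The commutator formula, the formula for conjugation by $w_{\alpha}(1)$, and (\ref{E:word}) all remain true in $E$ when each $e$ is replaced by $x$. This is clear in the first coordinate. In the second, they are equalities between regular maps on $A$ or $A \times A$ that hold for arguments in the dense subset $\varphi(R)$.

\begin{prop}\label{P:central}
The kernel of $\pi$ is central in $E$. Consequently, it is contained in $\{1\} \times Z(H)$.
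\end{prop}
\begin{proof}
Let $Y^{\pm}$ be generated by the $X_{\beta}$ with $\beta \in \Phi^{\pm}$. By the commutator formula, $Y^{\pm}$ is the product of these $X_{\beta}$, taken in order of height. So $\pi$ is injective on $Y^{\pm}$ by (G3). Let $D$ be the group of all $t \in \pi^{-1}(T(A))$ that normalize every $X_{\beta}$. We first show that
\begin{equation}\label{E:Gauss}
E = Y^+ Y^- Y^+ D.
\end{equation}

Fix $\alpha \in \Pi$. Let $P_{\alpha}$ be generated by $X_{\alpha}$ and $X_{-\alpha}$, and let $V^{\pm}$ be generated by the $X_{\beta}$ with $\beta \in \Phi^{\pm} \setminus \{\pm\alpha\}$. By the commutator formula, $P_{\alpha}$ normalizes $V^{+}$ and $V^-$, so $Y^{\pm} = V^{\pm} X_{\pm\alpha}$.

Suppose that $t \in P_{\alpha}$ and $\pi(t) \in T(A)$. For $\beta \neq \pm\alpha$, the elements $t x_{\beta}(a) t^{-1}$ and $x_{\beta}(\beta(\pi(t))a)$ lie in the same group $V^{\pm}$ and have the same image under $\pi$, so they are equal. Thus $t$ normalizes $X_{\beta}$. By (\ref{E:word}), each of $X_{\alpha}$, $X_{-\alpha}$ is the set of values of a word on two such subgroups $X_{\beta}$, so it is also normalized by $t$. Hence $t \in D$.

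Now any matrix in $SL_2(A)$ can be made diagonal by three row operations. First add a multiple of the second row to the first, so that the upper left entry becomes invertible; this is possible in each local factor of $A$ (Lemma \ref{L:local}). Then clear the lower left entry, and then the upper right one. In view of (G2) and the previous paragraph, this gives $P_{\alpha} D = X_{\alpha} X_{-\alpha} X_{\alpha} D$. Therefore
$$
Y^+ Y^- Y^+ D = V^+ V^- V^+ X_{\alpha} X_{-\alpha} X_{\alpha} D = V^+ V^- V^+ P_{\alpha} D = P_{\alpha} V^+ V^- V^+ D,
$$
so this set is stable under left multiplication by $P_{\alpha}$. The groups $P_{\alpha}$, $\alpha \in \Pi$, generate $E$, because they contain the lifts $x_{\alpha}(1) x_{-\alpha}(-1) x_{\alpha}(1)$ of the simple reflections, and every root is conjugate to a simple one under the Weyl group. This proves (\ref{E:Gauss}).

Let $g \in \ker \pi$. By (\ref{E:Gauss}), and since $D$ normalizes $Y^+$, some conjugate of $g$ has the form $y^- t y^+$ with $y^{\pm} \in Y^{\pm}$ and $t \in D$. By (G3), $\pi(y^-) = \pi(t) = \pi(y^+) = 1$, so $y^{\pm} = 1$. As $t$ normalizes each $X_{\beta}$ and $\pi$ is injective on $X_{\beta}$, the equality $\pi(t) = 1$ shows that $t$ centralizes each $X_{\beta}$. So $t$, and with it $g$, is central. The last assertion holds because the projection of $E$ to $H$ is dense.
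\end{proof}

\begin{cor}\label{C:algebra}
If ${\rm char}\, K = 0$ or $H^{\circ}$ is reductive, then $A = B \times C$ as an algebraic ring, where $B$ is a finite-dimensional $K$-algebra and $C$ is finite. In the reductive case, $B$ is a product of copies of $K$.
\end{cor}
\begin{proof}
Let $B$ and $C$ be the products of the infinite and of the finite factors in Lemma \ref{L:local}. By Proposition \ref{P:local}, it suffices to show that if $H^{\circ}$ is reductive, then any closed connected unipotent ideal $I \subset A$ with $I^2 = 0$ is zero.

Matrices congruent to $1$ modulo $I$ commute, so the kernel of $G(A) \to G(A/I)$ is commutative. By Proposition \ref{P:central}, its preimage under $\pi$ is a solvable normal subgroup of $E$. Project this subgroup to $H$ and take the closure. We obtain a solvable normal subgroup of $H$, whose identity component lies in the radical of $H^{\circ}$ and is therefore a torus. This torus contains the connected unipotent groups $\psi_{\alpha}(I)$, so they are all trivial. Hence $I = 0$.
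\end{proof}

\section{Translates of the big cell}\label{S:B}

An element of $\Omega(A)$ has a unique expression (\ref{E:cell}). Write each $h_{\alpha}(u_{\alpha})$ in it as the product of six root elements given by its definition, and then replace every $e$ by $x$. This defines a map
$$
\theta \colon \Omega(A) \to E, \qquad \text{with} \quad \pi \circ \theta = {\rm id} \quad \text{and} \quad \theta(1) = 1.
$$
(For the last equality, note that the six factors in the lift of $h_{\alpha}(1)$ cancel in pairs.) We will show that in the situations of the Main Theorem, finitely many translates of $\theta(\Omega(A))$ cover $\Lambda$.

\begin{lemma}\label{L:cover}
If $S$ is a semilocal ring, then $G(S)$ is a finite union of sets $g\, \Omega(S)$ with $g \in G(S)^+$. In particular, $G(S) = G(S)^+$.
\end{lemma}
\begin{proof}
Let $k_1, \dots, k_r$ be the residue fields of $S$ at its maximal ideals. By the Chinese Remainder Theorem, $G(S)^+$ maps onto $\prod G(k_i)^+$. For each $r$-tuple $(w_i)$ of elements of the Weyl group, choose $g \in G(S)^+$ mapping to $(\dot{w}_i)$. Given $x \in G(S)$, by (G4) one of these $g$ is such that the image of $g^{-1}x$ lies in $\Omega(k_i)$ for all $i$. The function defining the principal open set $\Omega$ then takes an invertible value at $g^{-1}x$, that is, $g^{-1}x \in \Omega(S)$.
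\end{proof}

\begin{prop}\label{P:cover}
If $R$ is semilocal or $Z(H)$ is finite, then $\Lambda$ is contained in a finite union of left translates of $\theta(\Omega(A))$.
\end{prop}
\begin{proof}
If $g \in \Omega(R)$, then $\varphi$ carries the coordinates (\ref{E:cell}) of $g$ to those of $F_A(g)$, so $(F_A(g), \rho(g)) = \theta(F_A(g))$. For $R$ semilocal, it remains to apply Lemma \ref{L:cover} to $R$.

If $Z(H)$ is finite, then so is $\ker \pi$, by Proposition \ref{P:central}. The ring $A$ is semilocal by Lemma \ref{L:local}, so Lemma \ref{L:cover} gives finitely many $g_i \in E$ with $G(A) = \bigcup \pi(g_i) \Omega(A)$. Then $E$ itself is the union of the sets $z g_i\, \theta(\Omega(A))$ with $z \in \ker \pi$.
\end{proof}

To apply this in cases (1) and (3), we need the following variant of (\cite{R}, Proposition 5.5).

\begin{lemma}\label{L:center}
We have $Z(H)^{\circ} \subset U$. Moreover, $Z(H)$ is finite if $H^{\circ}$ is reductive, or if ${\rm char}\, K = 0$ and $U$ is commutative.
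\end{lemma}
\begin{proof}
Since $G(R)^+$ is perfect, every morphism from $H$ to a commutative algebraic group is trivial. Let $\lambda$ be an eigenvalue of an element of $Z(H)$. Its eigenspace is $H$-stable, and $H$ acts on it with determinant $1$, so $\lambda^{n!} = 1$. Thus the characteristic polynomial takes finitely many values on $Z(H)$, and is constant on $Z(H)^{\circ}$. So $Z(H)^{\circ}$ is unipotent, and lies in $U$. This also settles the reductive case.

Now let ${\rm char}\, K = 0$. By Mostow's theorem \cite{Mos}, which does not require connectedness, $H = U \rtimes M$ for a closed subgroup $M$ whose rational representations are completely reducible. If $U$ is commutative, it is a vector group on which $M$ acts linearly. So $U = U^M \oplus U'$, where $U^M$ is the space of fixed vectors and $U'$ is $M$-stable. Then $U^M \simeq H/(U' \rtimes M)$ is a commutative quotient of $H$, hence trivial. But $Z(H)^{\circ} \subset U^M$.
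\end{proof}

\section{The closure of the graph}\label{S:R}

By Lemma \ref{L:center}, the following statement contains all three cases of the Main Theorem.

\begin{thm}\label{T:R}
The conclusion of the Main Theorem holds whenever both of the following conditions are satisfied:
\begin{enumerate}
\item[(a)] ${\rm char}\, K = 0$ or $H^{\circ}$ is reductive;
\item[(b)] $R$ is semilocal or $Z(H)$ is finite.
\end{enumerate}
\end{thm}
\begin{proof}
Write $A = B \times C$ as in Corollary \ref{C:algebra}. Let $f \colon R \to B$ be the first component of $\varphi$; it has dense image. The group $G(A) = G(B) \times G(C)$ is algebraic, with $G(C)$ finite, and we identify $G(B)$ with $G(B) \times \{1\}$. By (G3), $\Omega(B)$ is open in $G(B)$ and isomorphic to the irreducible variety $B^{\Phi} \times (B^{\times})^{\Pi}$, and $\Omega(A) = \Omega(B) \times \Omega(C)$ is a finite disjoint union of copies of $\Omega(B)$. The map $\theta$ is regular, since the maps $x_{\alpha}$ and inversion in $A^{\times} = B^{\times} \times C^{\times}$ are regular.

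Let $L$ be the closure of $\Lambda$ in $G(A) \times H$. As $\varphi(R)$ is dense in $A$, the group $L$ contains every $X_{\alpha}$, hence contains $E$. By Proposition \ref{P:cover},
$$
\dim L \leq \dim \Omega(A) = \dim \Omega(B).
$$
On the other hand, $\theta(\Omega(B))$ is an irreducible subset of $L$ containing $1$, and its closure has dimension $\dim \Omega(B)$ because $\theta$ is injective. Therefore {\it $\theta(\Omega(B))$ is a dense subset of $L^{\circ}$.}

Since $G(C)$ is finite, the first projection gives a morphism $p \colon L^{\circ} \to G(B)$. It is surjective, because $L^{\circ}$ contains the connected groups $x_{\alpha}(B \times \{0\})$, and $G(B) = G(B)^+$ by Lemma \ref{L:cover}. The regular map $\theta \circ p$ is defined on the open set $p^{-1}(\Omega(B))$, and it is the identity on the dense subset $\theta(\Omega(B))$. Hence
$$
\theta \circ p = {\rm id} \quad \text{on } p^{-1}(\Omega(B)).
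$$
In particular, $\ker p = \{\theta(1)\}$ is trivial. So $p$ is bijective, and the homomorphism $p^{-1}$ agrees with $\theta$ on $\Omega(B)$. Being regular on this nonempty open set, $p^{-1}$ is regular on all of its translates, that is, everywhere.

Let $\sigma \colon G(B) \to H$ be $p^{-1}$ followed by the second projection, so that $L^{\circ}$ is the graph of $\sigma$. The subgroup
$$
\Gamma = \{ g \in G(R)^+ \mid (F_A(g), \rho(g)) \in L^{\circ} \}
$$
has index at most $[L : L^{\circ}]$. For $g \in \Gamma$, we have $F_A(g) = F(g) \in G(B)$ and $\rho(g) = \sigma(F(g))$.
\end{proof}

\begin{example}
Suppose that $H^{\circ}$ is reductive. By Corollary \ref{C:algebra}, $f$ is a finite family of homomorphisms $R \to K$. For $G = SL_n$, $R = \Z[x_1, \dots, x_k]$, and $K = \C$, these are specializations of the variables, and we recover the result of \cite{Sh}.
\end{example}

\begin{example}
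Suppose that $R$ and $K$ are fields of characteristic zero. The finite ring $C$ is a quotient of $R$, so $C = 0$. Then all the $X_{\alpha}$ are connected, $\Lambda \subset E \subset L^{\circ}$, and $\Gamma = G(R)$. This is the case of the Borel-Tits conjecture settled in \cite{R}.
\end{example}

\begin{remark}
In (\cite{R}, Theorem 6.7), the commutativity of $U$ in case (3) is relaxed to the condition $Z(H^{\circ}) \cap U = \{1\}$, which is verified for further classes of rings in \cite{R2}. By the first assertion of Lemma \ref{L:center}, this condition makes $Z(H)$ finite. So Theorem \ref{T:R} includes that version as well.
\end{remark}

\end{document}
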